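\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gal}{{\rm Gal}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\disc}{{\rm disc}}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{{\rm\alph{enumi}.}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}{Question}

\begin{document}

\title{On scaled trace forms, Galois extensions and PAC extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
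We determine which quadratic forms are scaled trace forms over an arbitrary
Galois extension of a Hilbertian field of characteristic $\neq 2$. Over a field
with a PAC extension we strengthen a theorem of Bary-Soroker and Kelmer by
prescribing a scaled trace form and the ordinary trace form together. We also
settle the dimensions $3$ and $4$, which they left open for prosolvable
extensions. The main tool is a version of Mestre's deformation that keeps two
forms constant.
\end{abstract}
\maketitle

\section{Introduction and results}

All fields in this paper have characteristic $\neq 2$, and all quadratic forms
are non-degenerate. Let $E$ be an \'etale algebra over a field $K$, that is, a
finite product of finite separable extensions of $K$. For $\alpha\in E^\times$
put
\[
q_{E,\alpha}(y)=\Tr_{E/K}(\alpha y^2),\qquad y\in E.
\]
The form $q_E=q_{E,1}$ is the \textit{trace form} of $E$. When $E$ is a field,
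$q_{E,\alpha}$ is called a \textit{scaled trace form}.

Following the work of Conner and Perlis \cite{CP} on trace forms of number
fields, Scharlau \cite{Sch} and Waterhouse \cite{Wat} showed that over a
Hilbertian field scaled trace forms exhaust all quadratic forms. Berhuy
\cite{Ber} proved a hermitian analog. For unscaled forms, Epkenhans and
Kr\"uskemper \cite{EK}, building on Mestre \cite{Mes}, showed that over a
Hilbertian field of characteristic $0$ the trace form of an \'etale algebra of
degree $\geq3$ is also the trace form of a field extension.

Bary-Soroker and Kelmer \cite{BK} went beyond Hilbertian fields by means of a
notion of Jarden and Razon \cite{JR}. An extension $M/K$ is a \textbf{PAC
extension} if each absolutely irreducible $g\in M[X,Y]$ with
$\partial g/\partial Y\neq0$ has infinitely many zeros in $K\times M$.

\begin{thm}[Bary-Soroker--Kelmer]
If $M/K$ is a PAC extension and $M$ admits a separable extension of degree $n$,
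then all $n$-dimensional quadratic forms over $K$ are isomorphic to scaled trace
forms.
\end{thm}

This is a partial answer to the question that guides their paper.

\begin{question}\label{que}
Suppose that $K$ admits a separable extension of degree $n$. Must each
$n$-dimensional quadratic form over $K$ be isomorphic to a scaled trace form?
\end{question}

We strengthen the theorem, and we answer the question completely for a large
class of fields, including fields to which the theorem does not apply for any
$n\geq2$.

We use the following terms. The \textit{Galois group} of an \'etale algebra $E$
of degree $n$ is the image of the absolute Galois group $\gal(K)$ in $S_n$,
acting on the $K$-homomorphisms from $E$ to an algebraic closure $\tilde K$. The
\textit{discriminant} of $E$ is $\det q_E\in K^\times/K^{\times2}$; its quadratic
character is the sign of this action. We call $(E,\alpha)$ a \textit{pair} of
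degree $n$, and say that two pairs $(E,\alpha)$ and $(F,\beta)$ are
\textit{equivalent} if
\[
q_E\cong q_F\qquad\text{and}\qquad q_{E,\alpha}\cong q_{F,\beta}.
\]
In particular, equivalent pairs have the same discriminant.

\subsection*{Galois extensions}
Call a separable algebraic extension $K/K_0$ \textit{subnormal} if the image of
$\gal(K)$ in each finite quotient of $\gal(K_0)$ is a subnormal subgroup. Every
Galois extension is subnormal, and so is the union of any tower of successive
Galois extensions. A field is \textit{pythagorean} if every sum of squares in it
is a square. A separable extension $F/K$ of degree $n$ is \textit{totally real}
if $F\otimes_KR\cong R^n$ for every real closure $R$ of $K$. This condition is
empty when $K$ is not formally real.

\begin{theorem}\label{thm:gal}
Let $K_0$ be a Hilbertian field, or a field with a PAC extension whose absolute
Galois group is free of finite rank $\geq2$. Let $K$ be a subnormal (e.g.,
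Galois) extension of $K_0$, and let $q$ be a quadratic form of dimension
$n\geq2$ over $K$.
\begin{enumerate}
\item If $K$ is not pythagorean, or if $q$ is not isomorphic to a form
$\langle d,\ldots,d\rangle$, then $q$ is isomorphic to a scaled trace form of an
extension with Galois group $S_n$.
\item In the remaining case, $q$ is isomorphic to a scaled trace form if and only
if $K$ has a totally real extension of degree $n$.
\end{enumerate}
In particular, if $K$ is not formally real, then Question~\ref{que} has a
positive answer over $K$ for every $n$.
\end{theorem}

No condition is imposed on the Galois group of $K/K_0$. For instance, over the
field of all totally $p$-adic numbers every quadratic form is a scaled trace
form, although all PAC extensions of this field are algebraically closed
(Proposition~\ref{prop:tp}). Over the field $\bbQ_{\rm tr}$ of all totally real
numbers, the exceptions are exactly the forms $\langle d,\ldots,d\rangle$ of
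dimension $\geq2$.

\subsection*{Prosolvable and prime-to-$p$ extensions}
Let $\calC$ be a class of finite groups closed under subgroups, quotients and
extensions. A separable algebraic extension is \textit{pro-$\calC$} if its Galois
closure has a pro-$\calC$ Galois group.

\begin{theorem}\label{thm:C}
Let $n\geq2$.
\begin{enumerate}
\item If $S_n\notin\calC$, then over a pro-$\calC$ extension of a Hilbertian
field all $n$-dimensional quadratic forms are isomorphic to scaled trace forms.
\item If $S_n\in\calC$, then Question~\ref{que} has a negative answer in
dimension $n$ over some pro-$\calC$ Galois extension of $\bbQ$. If moreover
$n\geq3$, it also has a negative answer over some pro-$\calC$ extension of
$\bbC(t_1,\ldots,t_n)$.
\end{enumerate}
\end{theorem}

For solvable groups, part a.\ is \cite[Theorem~1]{BK}, and part b.\ settles the
cases $n=3,4$ left open there. The last assertion shows that subnormality cannot
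be dropped from Theorem~\ref{thm:gal}, even for fields that are not formally
real.

\begin{remark}
For groups of order prime to $p$, Theorem~\ref{thm:C} gives the exact range
$n\geq p$. In the arXiv version of \cite[Theorem~2]{BK} no bound on $n$ is
stated, but one is needed. Indeed, for odd $p$ the quadratic closure of $\bbQ$ is
a prime-to-$p$ Galois extension with no extension of degree $2$. (The element
$1-\alpha$ in the proof of \cite[Lemma~3.6]{BK} need not be invertible.)
\end{remark}

\subsection*{Hilbertian fields}
The theorems of Scharlau--Waterhouse and of Epkenhans--Kr\"uskemper can be
realized by one and the same extension, in any characteristic $\neq2$.

\begin{theorem}\label{thm:hil}
Over a Hilbertian field, every pair of degree $n\geq3$ is equivalent to a pair
$(F,\beta)$ in which $F$ is a field with Galois group $A_n$ or $S_n$. In
particular, every quadratic form of dimension $n\geq3$ is isomorphic to a scaled
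trace form of an extension with Galois group $A_n$ and trace form
$\langle1,\ldots,1\rangle$.
\end{theorem}

\subsection*{PAC extensions}
Razon \cite{Raz} proved that if $M/K$ is PAC, then every separable algebraic
extension of $M$ descends to $K$. We find exactly which trace forms and scaled
trace forms can occur together on the descended extension.

\begin{theorem}\label{thm:pac}
Let $M/K$ be a PAC extension and let $F'$ be an \'etale $M$-algebra of degree
$n$.
\begin{enumerate}
\item A pair $(E,\alpha)$ of degree $n$ over $K$ is equivalent to a pair
$(F,\beta)$ with $F\otimes_KM\cong F'$ if and only if $E\otimes_KM$ and $F'$ have
the same discriminant.
\item Suppose that $F'$ is a field and $n\geq2$. Then every $n$-dimensional
quadratic form over $K$ is isomorphic to a scaled trace form of an extension
$F/K$ such that $F\otimes_KM\cong F'$ and
$q_F\cong\langle2,2c,1,\ldots,1\rangle$ for some $c\in K^\times$. If $F'$ has
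trivial discriminant, one can take $q_F\cong\langle1,\ldots,1\rangle$.
\end{enumerate}
\end{theorem}

Part b.\ contains the theorem of Bary-Soroker and Kelmer. The case $\alpha=1$ of
part a.\ is an analog of the Epkenhans--Kr\"uskemper theorem for fields with a
PAC extension.

\subsection*{Deformation of pairs}
The positive results above all come from one construction, valid over any field.

\begin{theorem}\label{thm:def}
Let $(E,\alpha)$ be a pair of degree $n\geq3$ over a field $K$, and let
$L=K(\bft)$, where $\bft=(t_1,\ldots,t_{n+2})$ are indeterminates. There is a
monic separable $f\in L[X]$ of degree $n$, with $f(0)\neq0$, such that:
\begin{enumerate}
\item the Galois group of $f$ over $\tilde K(\bft)$ is $A_n$;
\item the pair $(L[X]/(f),\,X\bmod f)$ is equivalent to $(E\otimes_KL,\alpha)$.
\end{enumerate}
\end{theorem}

Families with Galois group $A_n$ and constant trace form are due to Mestre
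\cite{Mes}. What is new here is that an arbitrary second form $q_{E,\alpha}$
stays constant as well.

This matters for the following reason. The earlier proofs specialize a generic
self-adjoint matrix, and its discriminant varies. Over a Hilbertian subfield of
$K$ they produce an extension with group $S_n$, but that extension may split
completely over $K$. Theorem~\ref{thm:def} lets us fix the discriminant in
advance to be a non-square of $K$, and this prevents the splitting.

\subsection*{Outline}
Section~\ref{sec:2} contains the proof of Theorem~\ref{thm:def}. We take Mestre's
rational function, place its poles at a translate of a generic element of the
square class of $\alpha$, and choose a fiber on which the unwanted residues
cancel. In Section~\ref{sec:3} we specialize over PAC extensions and obtain
Theorem~\ref{thm:pac}. Theorems \ref{thm:gal}, \ref{thm:C} and \ref{thm:hil} are
proved in Section~\ref{sec:4}.

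\section{Proof of Theorem~\ref{thm:def}}\label{sec:2}

Three lemmas are needed. The first compares forms on the zeros and on the poles
of a rational function. It is an explicit case of the classical reciprocity law
for quadratic forms over a rational function field.

\begin{lemma}\label{lem:res}
Let $L$ be a field and let $P,Q\in L[X]$ be coprime separable polynomials of
degree $n$, with leading coefficients $1$ and $\lambda$. Let $A=L[X]/(P)$ and
$B=L[X]/(Q)$, let $x\in A$ and $\xi\in B$ be the classes of $X$, and put
\[
a=-P'(x)Q(x)\in A^\times,\qquad b=P(\xi)Q'(\xi)\in B^\times .
\]
Let $s\in L$ be such that $\lambda P(s)Q(s)$ is a nonzero square in $L$. Then
\[
q_{A,a}\cong q_{B,b}\qquad\text{and}\qquad q_{A,(x-s)a}\cong q_{B,(\xi-s)b}.
\]
\end{lemma}

\begin{proof}
Let $D$ be a separable polynomial of degree $d$ with leading coefficient
$\lambda$. For $h=\sum_{i<d}h_iX^i$, Lagrange interpolation gives
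\[
\sum_{D(r)=0}\frac{h(r)}{D'(r)}=\frac{h_{d-1}}{\lambda}.
\]
Take $D=PQ$ and $h=u^2$, where $u\in L[X]$ has degree $<n$. We get
\[
\Tr_{A/L}\big(u(x)^2/a\big)=\Tr_{B/L}\big(u(\xi)^2/b\big).
\]
The maps $u\mapsto u(x)/a$ and $u\mapsto u(\xi)/b$ are linear bijections onto $A$
and $B$, so $q_{A,a}\cong q_{B,b}$.

Next take $D=(X-s)PQ$ and $h=u^2$, where $u=\sum_{i\leq n}u_iX^i$. We get
\[
\Tr_{A/L}\Big(\frac{u(x)^2}{(x-s)a}\Big)+\frac{u_n^2}{\lambda}
=\Tr_{B/L}\Big(\frac{u(\xi)^2}{(\xi-s)b}\Big)+\frac{u(s)^2}{P(s)Q(s)}.
\]
The maps $u\mapsto(u(x),u_n)$ and $u\mapsto(u(\xi),u(s))$ are linear bijections
onto $A\times L$ and $B\times L$. Hence
\[
q_{A,(x-s)a}\perp\langle\lambda\rangle\cong
q_{B,(\xi-s)b}\perp\langle P(s)Q(s)\rangle .
\]
The one-dimensional summands are isomorphic by assumption, and Witt cancellation
finishes the proof.
\end{proof}

For the next two lemmas, let $n\geq3$, let $x_1,\ldots,x_n$ be algebraically
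independent over a field $k$, and put $R=k(x_1,\ldots,x_n)$ and
$P=\prod_j(X-x_j)$. The following is Mestre's construction \cite{Mes}, with an
extra pole at infinity when $n$ is even. We include a proof since we need it in
positive characteristic too.

\begin{lemma}\label{lem:mestre}
There are nonzero $W,\Phi\in R[X]$, whose coefficients are symmetric rational
functions of $x_1,\ldots,x_n$ over the prime field, such that $W$ is coprime to
$P$ and
\begin{equation}\label{eq:wr}
W'P-WP'=\Phi^2 .
\end{equation}
Moreover, $\deg W<n$ if $n$ is odd, and $W$ is monic of degree $n+1$ if $n$ is
even.
\end{lemma}

\begin{proof}
Let $C_r$ be the $r\times r$ alternating matrix with entries $1/(x_i-x_j)$ for
$i\neq j$, and let $\one$ denote a column of ones. Put
\[
D_r=C_r\quad(r\text{ even}),\qquad
D_r=\begin{pmatrix}C_r&\one\\-\one^T&0\end{pmatrix}\quad(r\text{ odd}).
\]
For $r\geq2$, only the entries $(1,2)$ and $(2,1)$ have a pole along $x_1=x_2$.
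So the value of $(x_1-x_2)^2\det D_r$ at $x_1=x_2$ is $\det D_{r-2}$, taken in
the variables $x_3,\ldots,x_r$. As $\det D_0=\det D_1=1$, all the $D_r$ are
invertible.

Let $\epsilon=1$ if $n$ is even and $\epsilon=0$ if $n$ is odd. We claim that the
system
\begin{equation}\label{eq:mu}
C_n\mu+\epsilon\one=0,\qquad \one^T\mu=1-\epsilon
\end{equation}
has a unique solution $\mu\in R^n$, and that no coordinate of $\mu$ vanishes.

Let $n$ be even. The first equation has a unique solution, and the second follows
from $\mu^TC_n\mu=0$. Suppose $\mu_j=0$, and let $\mu^*$ be $\mu$ with this
coordinate removed. Then $(\mu^*,1)$ lies in the kernel of $D_{n-1}$, taken in
the variables other than $x_j$. This is impossible.

Let $n$ be odd. Since $D_n$ is invertible, there is a unique $(\mu,\nu)$ with
$C_n\mu+\nu\one=0$ and $\one^T\mu=1$. From $\mu^TC_n\mu=0$ we get $\nu=0$. If
$\mu_j=0$, then $\mu^*$ is a nonzero vector in the kernel of $D_{n-1}$, again
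taken in the other variables. This is impossible too, and the claim is proved.

Now put
\[
\phi=\epsilon+\sum_j\frac{\mu_j}{X-x_j},\qquad
\pi=\epsilon X-\sum_j\frac{\mu_j^2}{X-x_j}.
\]
The residue of $\phi^2$ at $x_j$ is $2\mu_j(\epsilon+(C_n\mu)_j)=0$. Therefore
$\phi^2=\epsilon+\sum_j\mu_j^2/(X-x_j)^2=\pi'$, so $W=\pi P$ and $\Phi=\phi P$
satisfy \eqref{eq:wr}. As all $\mu_j\neq0$, both are coprime to $P$. By
uniqueness in \eqref{eq:mu}, a permutation of the $x_j$ permutes the $\mu_j$ in
the same way, and hence fixes $W$ and $\Phi$. The assertion on $\deg W$ is clear
from the formula for $\pi$.
\end{proof}

\begin{lemma}\label{lem:mon}
Let $m$ be the odd one of $n$ and $n+1$, and let $T$ be an indeterminate. Then
$W-TP$ is separable of degree $m$, and its Galois group over $R(T)$ contains
$A_m$.
\end{lemma}

\begin{proof}
The rational function $\pi=W/P$ has degree $m$ and nonzero derivative. So $W-TP$
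is irreducible and separable of degree $m$ over $R(T)$. Let $R_0\subseteq R$ be
the field of symmetric functions, and let $H\leq G\leq S_m$ be the Galois groups
of $W-TP$ over $R(T)$ and over $R_0(T)$. Then $H$ is transitive, and it is normal
in $G$ because $R/R_0$ is Galois.

The poles of $\pi$ are $x_1,\ldots,x_n$, together with $\infty$ if $n$ is even,
and all are simple. Thus the place $T=\infty$ of $R_0(T)$ is unramified in the
splitting field, and a decomposition group above it permutes the $m$ roots as
$\gal(R/R_0)=S_n$ permutes the poles. If $m=n$, this gives $G=S_m$. If $m=n+1$,
then $G$ is transitive and contains a full point stabilizer of $S_m$, so again
$G=S_m$. As $m\neq4$, the nontrivial normal subgroup $H$ contains $A_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:def}]
Write $s=t_{n+1}$ and $z=t_{n+2}$. Choose a basis $e_1,\ldots,e_n$ of $E$ over
$K$, and consider the elements
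\[
y=\sum_{i=1}^nt_ie_i,\qquad x=s+\alpha y^2
\]
of $A=E\otimes_KL$. Let $\alpha_j,y_j,x_j$, for $j=1,\ldots,n$, be the images of
$\alpha,y,x$ under the maps induced by the $n$ homomorphisms $E\to\tilde K$. The
$y_j$ are independent linear forms in $t_1,\ldots,t_n$, so
\[
\tilde K(\bft)=\tilde K(y_1,\ldots,y_n,s,z),\qquad y_j^2=(x_j-s)/\alpha_j .
\]
Hence $x_1,\ldots,x_n,s,z$ are algebraically independent over $\tilde K$. In
particular, the characteristic polynomial $P=\prod_j(X-x_j)\in L[X]$ of $x$ is
separable, and we may identify $A$ with $L[X]/(P)$. Since $y$ is a unit,
\begin{equation}\label{eq:alpha}
q_{A,x-s}\cong q_{A,\alpha}.
\end{equation}

Apply Lemma~\ref{lem:mestre} with $k=\tilde K$. The coefficients of $W$ and $\Phi$
are rational functions, over the prime field, of the coefficients of $P$. So they
lie in $L$. Put $\pi=W/P$ and
\[
v=\begin{cases}\pi(s)/(1-z^2)&\text{if $n$ is odd,}\\
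\pi(s)&\text{if $n$ is even,}\end{cases}
\qquad V=W-vP\in L[X].
\]
In both cases $v$ is transcendental over $R$, so $V$ is separable by
Lemma~\ref{lem:mon}. Also $V$ is coprime to $P$, and
\begin{equation}\label{eq:V}
V'P-VP'=\Phi^2 .
\end{equation}
We now define a polynomial $Q$ and apply Lemma~\ref{lem:res}, keeping the
notation of that lemma.

\emph{Suppose $n$ is odd.} Take $Q=V$. Then $\lambda=-v$ and
\[
P(s)Q(s)=P(s)^2(\pi(s)-v)=-vz^2P(s)^2,
\]
so $\lambda P(s)Q(s)$ is a nonzero square. By \eqref{eq:V}, $a=\Phi(x)^2$ and
$b=\Phi(\xi)^2$. Lemma~\ref{lem:res} therefore gives
\begin{equation}\label{eq:both}
q_A\cong q_B\qquad\text{and}\qquad q_{A,x-s}\cong q_{B,\xi-s}.
\end{equation}
The elements $s,v$ are algebraically independent over $R$. So by
Lemma~\ref{lem:mon} the Galois group of $Q$ over $L_1=R(s,v)$ contains $A_n$.
Note that $z^2=1-\pi(s)/v\in L_1$.

\emph{Suppose $n$ is even.} Then $V(s)=0$, so $V=(X-s)Q$ with $Q$ monic of degree
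$n$ and $Q(s)\neq0$. Evaluating \eqref{eq:V} at $s$, $x$ and $\xi$, we get
\[
P(s)Q(s)=\Phi(s)^2,\qquad (x-s)a=\Phi(x)^2,\qquad(\xi-s)b=\Phi(\xi)^2 .
\]
Thus Lemma~\ref{lem:res} applies and again gives \eqref{eq:both}, the roles of
its two isomorphisms being interchanged. The Galois group of $Q$ over $R(s)$ is
the stabilizer of the root $s$ in the Galois group of $V$ over $R(v)$. By
Lemma~\ref{lem:mon} it contains $A_n$, and the same then holds over $L_1=R(s,z)$.

In both cases put $f(X)=\lambda^{-1}Q(X+s)$. Then $f(0)\neq0$, and b.\ follows
from \eqref{eq:alpha} and \eqref{eq:both}.

The field $\tilde K(\bft)$ is obtained from $L_1$ by adjoining square roots.
Hence the Galois group of $f$ over $\tilde K(\bft)$ contains the square of each
element of its Galois group over $L_1$. So it contains all $3$-cycles, and thus
$A_n$. By b., the discriminant of $f$ equals that of $E$ up to a square, so it is
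a square in $\tilde K(\bft)$. This proves a.
\end{proof}

\begin{remark}\label{rem:spec}
The two isomorphisms in Theorem~\ref{thm:def}b.\ are given by invertible matrices
over $K(\bft)$. Hence there is a nonzero $h\in K[\bft]$ with the following
property. Whenever $\bfa\in K^{n+2}$ and $h(\bfa)\neq0$, the polynomial
$f(\bfa,X)$ is defined and separable, $f(\bfa,0)\neq0$, and the algebra
$K[X]/(f(\bfa,X))$, together with the class of $X$, is a pair equivalent to
$(E,\alpha)$.
\end{remark}

\section{Fields with PAC extensions}\label{sec:3}

We rely on two basic properties of PAC extensions.

\begin{proposition}[{\cite[Lemma~1.3 and Corollary~2.5]{JR}}]\label{prop:JR}
Let $M/K$ be a PAC extension.
\begin{enumerate}
\item If $Z$ is an absolutely irreducible $M$-variety of dimension $r$ and
$Z\to\bbA^r$ is a dominant separable morphism over $M$, then some point of $Z(M)$
is mapped into $K^r$.
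\item If $K_1/K$ is algebraic, then $MK_1/K_1$ is a PAC extension.
\end{enumerate}
\end{proposition}

The next lemma is an instance of the twisting (or field crossing) argument; cf.\
\cite[Proposition~2.2]{BS} and \cite{DL}. It takes the place of
\cite[Lemma~2.3]{BK}, where the geometric Galois group is $S_n$.

\begin{lemma}\label{lem:twist}
Let $M/K$ be a PAC extension and $\bft=(t_1,\ldots,t_r)$. Let $f\in K(\bft)[X]$
be monic and separable of degree $n\geq3$, with Galois group $A_n$ over
$\tilde K(\bft)$. Let $F'$ be an \'etale $M$-algebra of degree $n$ whose
discriminant equals $\disc(f)$ modulo squares of $M(\bft)$. Then for each nonzero
$h\in K[\bft]$ there is $\bfa\in K^r$ such that $h(\bfa)\neq0$ and
$M[X]/(f(\bfa,X))\cong F'$.
\end{lemma}

\begin{proof}
Replacing $h$ by a multiple, we may assume that the coefficients of $f$ and
$\disc(f)^{-1}$ lie in $K[\bft,1/h]$. Let $U\subseteq\bbA^r_M$ be the open set
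$h\neq0$. Choose a basis $b_1,\ldots,b_n$ of $F'$ and put
$\delta=\det(\Tr_{F'/M}(b_ib_j))$. By assumption $\disc(f)=\delta g^2$ with
$g\in M(\bft)$, and $g$ is a unit on $U$ because $g^2$ is.

For $\bfu=(u_1,\ldots,u_n)$ put $\theta=\sum_iu_ib_i$. Let
$Z\subseteq U\times\bbA^n$ be defined by the condition that the characteristic
polynomial of $\theta$ is $f(\bft,X)$. Over $\tilde M$ the $n$ conjugates of
$\theta$ are linear coordinates on $\bbA^n$, and in these coordinates $Z$ is the
variety of orderings of the roots of $f$. So $Z\to U$ is finite \'etale. The
Galois group of $f$ over $\tilde M(\bft)$ is $A_n$, so over $\tilde M$ the variety
$Z$ has exactly two irreducible components.

Let $J\in M[\bfu]$ be the determinant of $1,\theta,\ldots,\theta^{n-1}$ in the
basis $b_1,\ldots,b_n$. The characteristic polynomial of $\theta$ has
discriminant $\delta J^2$, so $J^2=g^2$ on $Z$. Thus $Z$ is the disjoint union of
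the $M$-varieties $Z_\pm$ defined by $J=\pm g$. Up to a constant, $J$ is the
Vandermonde determinant of the conjugates of $\theta$, so it changes sign when
two of them are interchanged. Hence $Z_+$ and $Z_-$ are both nonempty, and
therefore both are absolutely irreducible.

By Proposition~\ref{prop:JR}a.\ there is $(\bfa,\bfu)\in Z_+(M)$ with
$\bfa\in K^r$. The corresponding $\theta\in F'$ has the separable characteristic
polynomial $f(\bfa,X)$, so $F'=M[\theta]\cong M[X]/(f(\bfa,X))$.
\end{proof}

To apply Theorem~\ref{thm:def} to a given form, we need a pair to start from.

\begin{lemma}\label{lem:start}
Let $q=\langle d_1,\ldots,d_n\rangle$ be a form over a field $K$, with $n\geq2$.
Let $u\in K$ and suppose that $c=u^2+d_1d_2\neq0$. Then $q\cong q_{E,\alpha}$ for
a pair $(E,\alpha)$ with $q_E\cong\langle2,2c,1,\ldots,1\rangle$. In particular,
$E$ has discriminant $c$.
\end{lemma}

\begin{proof}
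Let $E_1=K[w]/(w^2-c)$ and $\alpha_1=\frac{d_1}{2}(1+u/w)$. Then
$q_{E_1}\cong\langle2,2c\rangle$, and for $y_1,y_2\in K$,
\[
\Tr_{E_1/K}\big(\alpha_1(y_1+y_2w)^2\big)=d_1(y_1^2+2uy_1y_2+cy_2^2)
=d_1(y_1+uy_2)^2+d_2(d_1y_2)^2 .
\]
This form is non-degenerate, so $\alpha_1$ is a unit. Take $E=E_1\times K^{n-2}$
and $\alpha=(\alpha_1,d_3,\ldots,d_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pac}]
a. The condition is necessary, since equivalent pairs have the same discriminant.
Assume that it holds. An \'etale algebra of degree $n\leq2$ is determined by its
discriminant, so in this case we take $(F,\beta)=(E,\alpha)$. For $n\geq3$, apply
Lemma~\ref{lem:twist} to the polynomials $f$ and $h$ of Theorem~\ref{thm:def} and
Remark~\ref{rem:spec}.

b. Let $q=\langle d_1,\ldots,d_n\rangle$, and let $\delta\in M^\times$ represent
the discriminant of $F'$. The polynomial $\delta Y^2-X^2-d_1d_2$ is absolutely
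irreducible, so it has a zero $(u,y)\in K\times M$ with $y\neq0$. The pair given
by Lemma~\ref{lem:start} has discriminant $c=\delta y^2$, so a.\ applies to it.
The resulting $F$ is a field because $F\otimes_KM$ is. If $\delta$ is a square,
we may use the pair $(K^n,(d_1,\ldots,d_n))$ instead.
\end{proof}

\section{Extensions of Hilbertian fields}\label{sec:4}

The hypothesis on $K_0$ in Theorem~\ref{thm:gal} is used only through the
following lemma.

\begin{lemma}\label{lem:big}
Let $K_0$ be as in Theorem~\ref{thm:gal} and let $K_1/K_0$ be a finite separable
extension. Then every pair $(E,\alpha)$ of degree $n$ over $K_1$ is equivalent to
a pair $(F,\beta)$ such that the Galois group of $F$ contains $A_n$.
\end{lemma}

\begin{proof}
We may assume that $n\geq3$. Suppose first that $K_0$ is Hilbertian. Then so is
$K_1$ \cite[Corollary~12.2.3]{FJ}. Take $f$ and $h$ as in Theorem~\ref{thm:def}
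and Remark~\ref{rem:spec}. By \cite[Lemma~13.1.1]{FJ}, there is
$\bfa\in K_1^{n+2}$ with $h(\bfa)\neq0$ such that $f(\bfa,X)$ has the same Galois
group over $K_1$ as $f$ has over $K_1(\bft)$. This group contains $A_n$.

Now let $M/K_0$ be a PAC extension with $\gal(M)$ free of finite rank $\geq2$,
and put $M_1=MK_1$. Then $M_1/K_1$ is PAC by Proposition~\ref{prop:JR}b. The open
subgroup $\gal(M_1)$ of $\gal(M)$ is again free of finite rank $\geq2$
\cite[Proposition~17.6.2]{FJ}. Let $\chi\colon\gal(M_1)\to\{\pm1\}$ be the
character of the discriminant of $E$.

There is a homomorphism $\rho\colon\gal(M_1)\to S_n$ with sign $\chi$ whose image
contains $A_n$. Indeed, if $\chi=1$, this holds because $A_n$ is generated by two
elements. Otherwise, choose a basis of $\gal(M_1)$ on which $\chi$ takes the value
$-1$ exactly once, and use that $S_n$ is generated by a transposition and an even
cycle of length $n$ or $n-1$.

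Let $F'$ be the \'etale $M_1$-algebra defined by $\rho$. By
Theorem~\ref{thm:pac}a., $(E,\alpha)$ is equivalent to a pair $(F,\beta)$ with
$F\otimes_{K_1}M_1\cong F'$. The Galois group of $F$ contains the image of
$\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hil}]
Apply Lemma~\ref{lem:big} with $K_1=K_0$. As $A_n$ is transitive for $n\geq3$,
the algebra $F$ is a field. For the form $\langle d_1,\ldots,d_n\rangle$ start
from the pair $(K_0^n,(d_1,\ldots,d_n))$. It has trace form
$\langle1,\ldots,1\rangle$ and trivial discriminant, so the Galois group of $F$
is $A_n$.
\end{proof}

\subsection{Galois extensions}
A non-square discriminant makes the whole Galois group survive in a subnormal
extension. The use of a constant extension to keep a normal subgroup large is in
the spirit of Weissauer's theorem \cite[Theorem~13.9.1]{FJ}.

\begin{proposition}\label{prop:sub}
Let $K/K_0$ be as in Theorem~\ref{thm:gal}. Every pair $(E,\alpha)$ of degree $n$
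over $K$ with nontrivial discriminant is equivalent to a pair $(F,\beta)$ in
which $F$ is a field with Galois group $S_n$.
\end{proposition}

\begin{proof}
The pair $(E,\alpha)$ comes by extension of scalars from a pair over a finite
subextension $K_1$ of $K/K_0$. By Lemma~\ref{lem:big}, the latter is equivalent
to a pair $(F_1,\beta)$ whose Galois group $G$ contains $A_n$. Put
$F=F_1\otimes_{K_1}K$. Then $(F,\beta)$ is equivalent to $(E,\alpha)$. So the
Galois group $H\leq G$ of $F$ contains an odd permutation, and hence $G=S_n$.

Choose a finite Galois extension $N/K_0$ that contains $K_1$ and splits $F_1$.
The image of $\gal(K)$ is subnormal in $\gal(N/K_0)$, hence also in the
intermediate group $\gal(N/K_1)$. Projecting to $G$, we see that $H$ is subnormal
in $S_n$. A proper subnormal subgroup lies in a proper normal subgroup, and all
proper normal subgroups of $S_n$ lie in $A_n$. Thus $H=S_n$, and in particular
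$F$ is a field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gal}]
Write $q=\langle d_1,\ldots,d_n\rangle$.

a. Suppose that $u^2+d_1d_j$ is a square for all $u\in K$ and all $j\geq2$.
Taking $u=0$ shows that $q\cong\langle d_1,\ldots,d_1\rangle$. It then follows
that $u^2+1$ is a square for all $u$, so $K$ is pythagorean. This case is
excluded. So, after renumbering, $c=u^2+d_1d_2$ is a non-square for some
$u\in K$. Now apply Proposition~\ref{prop:sub} to the pair of
Lemma~\ref{lem:start}.

b. A nonzero scalar multiple of a scaled trace form is a scaled trace form, so we
may assume that $q=\langle1,\ldots,1\rangle$. Suppose $q\cong q_{F,\beta}$ with
$F$ a field, and let $R$ be a real closure of $K$. Every scaled trace form of
$R(\sqrt{-1})/R$ is isotropic, whereas $q$ is anisotropic over $R$. So
$R(\sqrt{-1})$ is not a factor of $F\otimes_KR$, and $F/K$ is totally real.

Conversely, let $F/K$ be totally real of degree $n$, and write
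$q_F\cong\langle a_1,\ldots,a_n\rangle$. Each $a_i$ is positive in every ordering
of $K$. By the Artin--Schreier theorem it is a sum of squares (also when $K$ has
no ordering), and hence a square. Thus $q_F\cong q$.
\end{proof}

The following example shows that Theorem~\ref{thm:gal} cannot be obtained by
constructing PAC extensions of $K$.

\begin{proposition}\label{prop:tp}
Let $p$ be a prime and let $K$ be the field of totally $p$-adic numbers, that is,
the maximal Galois extension of $\bbQ$ inside $\bbQ_p$. Then all quadratic forms
over $K$ are isomorphic to scaled trace forms, but every PAC extension of $K$ is
algebraically closed.
\end{proposition}

\begin{proof}
The integer $p$ is a sum of squares but not a square in $K$. So the first
assertion follows from Theorem~\ref{thm:gal}a., dimension $1$ being trivial.

Let $M/K$ be a PAC extension and let $n\geq2$. Choose a monic $g\in\bbQ[X]$ of
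degree $n$ with $n$ distinct rational roots and $n-1$ distinct critical values.
Then $g(X)-T$ has Galois group $S_n$ over $\tilde M(T)$ \cite[\S4.4]{Ser}, and
its splitting field is unramified at $T=0$. By Hensel's lemma there is $k$ such
that $g(X)-\tau$ splits over $\bbQ_p$ for all $\tau\in p^{k-1}\bbZ_p$.

Substitute $T=p^k/(t^2-p)$. The quadratic extension $\tilde M(t)/\tilde M(T)$ is
ramified at $T=0$, so
\[
f(t,X)=(t^2-p)g(X)-p^k
\]
still has Galois group $S_n$ over $\tilde M(t)$. If $M$ had an extension of
degree $n$, then by \cite[Lemma~2.3]{BK} some $f(a,X)$ with $a\in K$ would be
irreducible over $M$. However, $p^k/(a^2-p)\in p^{k-1}\bbZ_p$ for all
$a\in\bbQ_p$. So for $a\in K$ all conjugates of $f(a,X)$ split over $\bbQ_p$,
which means that $f(a,X)$ splits over $K$. Hence $M$ has no extension of degree
$n$.
\end{proof}

\subsection{Prosolvable and prime-to-$p$ extensions}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
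a. Let $K$ be a pro-$\calC$ extension of a Hilbertian field $K_0$, with Galois
closure $N$. A form $q$ over $K$ is defined over a finite subextension $K_1$. The
field $K_1$ is Hilbertian, hence not pythagorean. By Theorem~\ref{thm:gal}a.,
over $K_1$ the form $q$ is a scaled trace form of an extension $F/K_1$ with
Galois group $S_n$. The image of $\gal(N)$ in $S_n$ is a normal subgroup with
quotient in $\calC$. As $S_n\notin\calC$, it is nontrivial, and therefore
transitive. Since $\gal(N)\leq\gal(K)$, the algebra $F\otimes_{K_1}K$ is a field.

b. Let $K_0$ be $\bbQ$ or $\bbC(t_1,\ldots,t_n)$, and let $N$ be its maximal
pro-$\calC$ extension. By the closure properties of $\calC$, the field $N$ has no
nontrivial Galois extension with group in $\calC$. As $S_n\in\calC$, every
polynomial of degree $n$ over $N$ splits. So $N$ contains every extension of
degree $n$ of every field between $K_0$ and $N$.

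First let $K_0=\bbQ$ and $K=N\cap\bbQ_{\rm tr}$, which is Galois over $\bbQ$.
Theorem~\ref{thm:gal}a., applied to $\langle1,\ldots,1,-1\rangle$, shows that $K$
has an extension of degree $n$. Suppose that $\langle1,\ldots,1\rangle$ is a
scaled trace form of an extension $F/K$ of degree $n$. As in the proof of
Theorem~\ref{thm:gal}b., $F/K$ is totally real, so $F\subseteq\bbQ_{\rm tr}$. But
also $F\subseteq N$, so $F=K$, a contradiction.

Next let $n\geq3$, $K_0=\bbC(t_1,\ldots,t_n)$ and
$\Omega=\bbC((t_1))\cdots((t_n))$, and put $K=N\cap\Omega$. The polynomial
$X^n-t_1$ is irreducible over $\Omega$, so $K$ has an extension of degree $n$.
Suppose that $q=\langle t_1,\ldots,t_n\rangle$ is a scaled trace form of an
extension $F/K$. Then $F\subseteq N$. The Galois extension $N/K$ is linearly
disjoint from $\Omega/K$, so $F'=F\otimes_K\Omega$ is a field.

The field $\Omega$ is henselian, with residue field $\bbC$ and value group
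$\bbZ^n$. Hence $F'$ is the Kummer extension generated by the monomials
$\bft^\gamma$, $\gamma\in\Gamma$, for a group $\Gamma\subseteq\bbQ^n$ containing
$\bbZ^n$ with index $n$. Each nonzero element of $F'$ is such a monomial times a
square, so over $\Omega$ we have $q\cong q_{F',\bft^b}$ for some $b\in\Gamma$.
Moreover, $\Tr_{F'/\Omega}(\bft^\gamma)=0$ unless $\gamma\in\bbZ^n$.

The form $q$ is anisotropic over $\Omega$, because the nonzero terms of
$\sum_it_iy_i^2$ have distinct values. So $b+2\gamma\in\bbZ^n$ for all
$\gamma\in\Gamma$. It follows that $b\in\bbZ^n$ and
$\Gamma/\bbZ^n\cong(\bbZ/2\bbZ)^k$, where $2^k=n$ and hence $k\geq2$. If
$\gamma_1,\ldots,\gamma_k$ represent a basis of this quotient, then
\[
q\cong\langle n\bft^b\rangle\otimes\langle1,\bft^{2\gamma_1}\rangle\otimes\cdots
\otimes\langle1,\bft^{2\gamma_k}\rangle .
\]
As $k\geq2$, the determinant of the right side is a square in $\Omega$. But
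$\det q=t_1\cdots t_n$ is not, a contradiction.
\end{proof}

\subsection{A remark}
Theorem~\ref{thm:def} keeps the trace form and one further form constant. It is
natural to ask for a family that keeps $q_{E,\alpha_1},\ldots,q_{E,\alpha_r}$
constant for any given $\alpha_1,\ldots,\alpha_r\in E^\times$. This would imply
that over a Hilbertian field any finitely many forms of the same dimension are
scaled trace forms of a single extension. Our construction uses the position of
the poles to encode one square class, and it does not give this. We do not know
whether such families exist over every field.

\begin{thebibliography}{99}

\bibitem{BS}
L.~Bary-Soroker, \emph{Irreducible values of polynomials}, Adv. Math.
\textbf{229} (2012), 854--874; arXiv:1005.4528.

\bibitem{BK}
L.~Bary-Soroker and D.~Kelmer, \emph{On PAC extensions and scaled trace forms},
Israel J. Math. \textbf{175} (2010), 113--124. Numbering as in arXiv:0705.3573.

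\bibitem{Ber}
G.~Berhuy, \emph{On hermitian trace forms over hilbertian fields}, Math. Z.
\textbf{237} (2001), 561--570.

\bibitem{CP}
P.~E. Conner and R.~Perlis, \emph{A survey of trace forms of algebraic number
fields}, World Scientific, Singapore, 1984.

\bibitem{DL}
P.~D\`ebes and F.~Legrand, \emph{Twisted covers and specializations},
arXiv:1106.6154.

\bibitem{EK}
M.~Epkenhans and M.~Kr\"uskemper, \emph{On trace forms of \'etale algebras and
field extensions}, Math. Z. \textbf{217} (1994), 421--434.

\bibitem{FJ}
M.~D. Fried and M.~Jarden, \emph{Field arithmetic}, second ed., Springer, Berlin,
2005.

\bibitem{JR}
M.~Jarden and A.~Razon, \emph{Pseudo algebraically closed fields over rings},
Israel J. Math. \textbf{86} (1994), 25--59.

\bibitem{Mes}
J.-F. Mestre, \emph{Extensions r\'eguli\`eres de $\mathbb{Q}(T)$ de groupe de
Galois $\tilde A_n$}, J. Algebra \textbf{131} (1990), 483--495.

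\bibitem{Raz}
A.~Razon, \emph{Splitting of $\tilde{\mathbb{Q}}/\mathbb{Q}$}, Arch. Math.
(Basel) \textbf{74} (2000), 263--265.

\bibitem{Sch}
W.~Scharlau, \emph{On trace forms of algebraic number fields}, Math. Z.
\textbf{196} (1987), 125--127.

\bibitem{Ser}
J.-P. Serre, \emph{Topics in Galois theory}, Jones and Bartlett, Boston, 1992.

\bibitem{Wat}
W.~C. Waterhouse, \emph{Scaled trace forms over number fields}, Arch. Math.
(Basel) \textbf{47} (1986), 229--231.

\end{thebibliography}

\end{document}
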